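\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\Po}{\mathcal P_{(o)}}
\newcommand{\M}{\mathcal M}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\relint}{relint}

\begin{document}
\title{$L_p$-Blaschke Valuations without Homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Continuous, $SL(n)$ contravariant or covariant, normalized symmetric $L_p$-Blaschke valuations are classified for all $n\ge2$ and all $p>1$. Homogeneity is not assumed, and $p$ may be an even integer. For $n\ge3$ we also classify the valuations that are defined only on bodies with the origin in their interiors. The main step is a classification, for every $p>0$, of measurable, $SL(n)$ covariant, measure valued valuations on polytopes with the origin in their interiors. These are generated by four valuations if $p\ne2$ and by five if $p=2$. We also determine the classical Blaschke valuations without homogeneity or symmetry assumptions.
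\end{abstract}

\subjclass[2020]{52B45, 52A20}
\keywords{$L_p$-Blaschke valuation, $L_p$-curvature image, $L_p$-surface area measure, measure valued valuation}
\maketitle

\section{Introduction}

Let $\mathcal Q$ be a family of sets in $\R^n$. A map $Z$ from $\mathcal Q$ to an Abelian semigroup is a \emph{valuation} if
\[
Z(K\cup L)+Z(K\cap L)=ZK+ZL
\]
for all $K,L\in\mathcal Q$ whose union and intersection also lie in $\mathcal Q$. Since Hadwiger's theorem on intrinsic volumes, many operators of convex geometry have been identified as the only valuations compatible with a given group. Ludwig \cite{Lud05} did this for $L_p$-Minkowski valuations and the general linear group. Haberl \cite{Hab12} and Parapatits \cite{Par1,Par2} later removed her homogeneity assumptions for $n\ge3$.

Haberl \cite{Hab11} classified the continuous, homogeneous, $SL(n)$ contravariant or covariant symmetric Blaschke valuations. Li, Yuan and Leng \cite{LYL} obtained the $L_p$ version for $p>1$ under two restrictions. The valuation has to be homogeneous, which is used to extend it to lower dimensional bodies. Also, $p$ must not be an even integer, since for such $p$ the $L_p$-cosine transform does not determine an even measure.

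In this paper we remove both restrictions. For $n\ge3$ we also pass to the smaller domain of bodies with the origin in their interiors, where further valuations appear. At the level of measures, we drop symmetry and weaken continuity to measurability.

The closest earlier results without homogeneity are the following. Haberl and Parapatits \cite{HPs} classified $SL(n)$ contravariant measure valued valuations, and Li \cite{Li} classified $SL(n)$ covariant function valued valuations. In both papers the domain includes lower dimensional polytopes containing the origin. On polytopes with the origin in their interiors, Haberl and Parapatits \cite{HPc,HPm,HPt} settled the real, vector and symmetric tensor valued cases. Minkowski valuations on bodies with the origin in their interiors were studied by Ludwig \cite{Lud10}, assuming homogeneity.

We use the following notation. Let $\K_o^n$ be the set of $n$-dimensional convex bodies containing the origin $o$, with the Hausdorff metric. Its subsets $\K_{(o)}^n$, $\Po^n$ and $\K_c^n$ consist of the bodies with $o$ in the interior, the polytopes with $o$ in the interior, and the origin-symmetric bodies. We write $h_K$, $\rho_K$, $K^*$, $V(K)$ and $S(K)$ for the support function, radial function, polar body, volume and surface area measure of $K$. Let $S_p(K)=h_K^{1-p}S(K)$ be Lutwak's $L_p$-surface area measure \cite{Lut}, let $\sigma$ be spherical Lebesgue measure, and put
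\[
\widetilde S_p(K)=\frac{S_p(K)}{V(K)},\qquad M(K)=\rho_K^{n+p}\,\sigma,\qquad D(K)=S_p(K^*).
\]
For $p\ge1$, the \emph{normalized $L_p$-Blaschke sum} of $K,L\in\K_c^n$ and the \emph{normalized symmetric $L_p$-curvature image} of $K\in\K_o^n$ are the bodies in $\K_c^n$ defined, as in \cite{LYL}, by
\[
\widetilde S_p(K\widetilde\#_pL)=\widetilde S_p(K)+\widetilde S_p(L),\qquad
\widetilde S_p(\widetilde\Lambda_c^pK)=\tfrac12\big(M(K)+M(-K)\big).
\]
An operator $Z$ is \emph{$SL(n)$ covariant} if $Z\phi K=\phi ZK$, and \emph{$SL(n)$ contravariant} if $Z\phi K=\phi^{-t}ZK$, for all $K$ and all $\phi\in SL(n)$. The rotation of $\R^2$ by $\pi/2$ is denoted by $\psi_{\pi/2}$.

\begin{thm}\label{A}
Let $n\ge2$ and $p>1$. An operator $Z:\K_o^n\to\langle\K_c^n,\widetilde\#_p\rangle$ is a continuous, $SL(n)$ contravariant valuation if and only if $Z=c\widetilde\Lambda_c^p$ for some $c>0$. It is a continuous, $SL(n)$ covariant valuation if and only if $n=2$ and $Z=c\psi_{\pi/2}\widetilde\Lambda_c^p$ for some $c>0$.
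\end{thm}

\begin{thm}\label{B}
Let $n\ge3$ and $p\ge1$. An operator $Z:\K_{(o)}^n\to\langle\K_c^n,\widetilde\#_p\rangle$ is a continuous, $SL(n)$ contravariant valuation if and only if there are $a,b\ge0$, not both zero, such that
\[
\widetilde S_p(ZK)=a\big(M(K)+M(-K)\big)+b\big(D(K)+D(-K)\big)
\]
for every $K\in\K_{(o)}^n$. The continuous, $SL(n)$ covariant valuations are exactly those obtained by replacing $K$ with $K^*$ on the right side.
\end{thm}

Let $\M$ be the set of finite nonnegative Borel measures on $S^{n-1}$, with the weak topology. Given $p>0$, we extend each $f\in C(S^{n-1})$ to a positively $p$-homogeneous function on $\R^n$. Then $\phi\in GL(n)$ acts on $\M$ by $\int f\,d(\phi m)=\int f\circ\phi\,dm$. A map $\mu$ with values in $\M$ is called \emph{covariant} if $\mu(\phi K)=\phi\mu(K)$, and \emph{contravariant} if $\mu(\phi K)=\phi^{-t}\mu(K)$, for all $\phi\in SL(n)$. Measurable always means Borel measurable.

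For a proper face $F$ of $P\in\Po^n$, let $F^\diamond$ be the conjugate face of $P^*$. We define the \emph{edge measure}
\[
E(P)=\sum_{F\text{ edge of }P}V_1(F)\,V_{n-1}([o,F^\diamond])\,(\delta_{u_F}+\delta_{-u_F}).
\]
Here $u_F$ is a unit vector parallel to $F$, brackets denote the convex hull, and $V_j$ is the $j$th intrinsic volume.

\begin{thm}\label{C}
Let $n\ge3$ and $p>0$. A map $\mu:\Po^n\to\M$ is a measurable covariant valuation if and only if there are $c_1,\dots,c_5\ge0$, with $c_5=0$ unless $p=2$, such that
\[
\mu(P)=c_1M(P)+c_2M(-P)+c_3D(P)+c_4D(-P)+c_5E(P)
\]
for every $P\in\Po^n$. It has a continuous extension to $\K_{(o)}^n$ if and only if $c_5=0$.
\end{thm}

The contravariant version of Theorem \ref{C} follows by polarity. We do not classify the valuations on $\K_{(o)}^2$, where Lemma \ref{Phi} gives further examples.

Section 2 contains background and two elementary lemmas, and Section 3 treats the examples. Theorem \ref{C} is proved in Section 4. As in \cite{Hab11,LYL}, we begin with the cosine transform. For $p>1$, however, we never invert it. We use it only to estimate the valuation on thin slabs. Together with positivity, this estimate splits the valuation into contributions of individual faces, which can then be computed. Theorems \ref{A} and \ref{B} are proved in Section 5. Section 6 deals with the non-normalized sum and with non-symmetric values.

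\section{Preliminaries}

Throughout, $n\ge2$ and $p>0$. Our general reference is \cite{Sch}. We write $e_1,\dots,e_n$ for the standard basis, $B^n$ for the unit ball, $\xi^\pm=\{x:\pm\xi\cdot x\ge0\}$, and $\pos A=\{tx:t>0,\ x\in A\}$. The total variation of a measure $m$ is $\|m\|$. For $x\neq o$, the measure $\delta_x\in\M$ is evaluation of $p$-homogeneous functions at $x$. Thus
\begin{equation}\label{MD}
\int f\,dM(K)=(n+p)\int_Kf(x)\,dx,\qquad
D(P)=n\sum_{v\text{ vertex of }P}V([o,v^\diamond])\,\delta_v .
\end{equation}

If $K\cup L$ is convex, then $h_{K\cup L}=\max\{h_K,h_L\}$ and $h_{K\cap L}=\min\{h_K,h_L\}$. Polarity is a homeomorphism of $\K_{(o)}^n$ that interchanges such unions and intersections, and $(\phi K)^*=\phi^{-t}K^*$. Hence composition with polarity preserves valuations and interchanges covariance and contravariance.

The support measures are weakly continuous valuations \cite[Section 4.2]{Sch}. So, with $u=u(x)$ the outer unit normal,
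\begin{equation}\label{supp}
K\mapsto\int_{\partial K}\zeta(x,u)\,d\mathcal H^{n-1}(x)
\end{equation}
is a continuous valuation on $\K_{(o)}^n$ if $\zeta$ is continuous on $\{x\cdot u>0\}$. It is a continuous valuation on $\K_o^n$ if $\zeta$ is continuous on $\{x\cdot u\ge0\}$.

The \emph{$L_p$-cosine transform} $C_pm(\xi)=\int|\xi\cdot u|^p\,dm(u)$ is injective on even signed measures when $p$ is not an even integer; see \cite{Kol}. For $m\in\M$ and $p\le2$, the function $\exp(-C_pm)$ is positive definite, being the characteristic function of a stable law. Misiewicz \cite{Mis} proved that $\exp(-\|\cdot\|_\infty^p)$ is not positive definite on $\R^n$ for any $n\ge3$ and $p>0$.

We quote two more results. The bijection in the first is due to Lutwak, Yang and Zhang \cite{LYZ}. The continuity of its inverse is \cite[Lemma 3.1]{LYL} for $p>1$ and is classical for $p=1$.

\begin{lem}\label{Mink}
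For $p\ge1$, the map $\widetilde S_p$ is a homeomorphism from $\K_c^n$ onto the set of even measures in $\M$ that are not concentrated on a great subsphere. Moreover, $\widetilde S_p(\phi K)=\phi^{-t}\widetilde S_p(K)$ for $\phi\in GL(n)$.
\end{lem}

\begin{lem}[{\cite[Theorem 1.4]{HPm}}]\label{HP}
For $d\ge2$, every measurable, $SL(d)$ invariant, real valued valuation on $\Po^d$ is a linear combination of $1$, $V(P)$ and $V(P^*)$.
\end{lem}

Fatou's lemma is used in \cite{HPs} in much the same way as in the next proof.

\begin{lem}\label{shear}
Let $z\ne o$ and $\eta\cdot z=0$. If $m\in\M$ is invariant under the shear $x\mapsto x+(\eta\cdot x)z$, then $m$ is concentrated on $\eta^\perp$.
\end{lem}

\begin{proof}
We have $\int|x+k(\eta\cdot x)z|^p\,dm(x)=\|m\|$ for all $k\in\mathbb N$. Off $\eta^\perp$ the integrand tends to infinity, so Fatou's lemma applies.
\end{proof}

We also need a version for $\Po^n$ of the extension theorems of Volland and Groemer (see \cite[Section 6.2]{Sch}).

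\begin{lem}\label{IE}
Let $\nu:\Po^n\to\R$ be a valuation. If $\sum_jk_j\one_{P_j}=0$ for finitely many $P_j\in\Po^n$ and integers $k_j$, then $\sum_jk_j\nu(P_j)=0$.
\end{lem}

\begin{proof}
Let $H_a=\{x:a\cdot x\le1\}$. Define commuting operators on valuations by $T_a\nu(P)=\nu(P\cap H_a)$ and $\Delta_a\nu=\nu-T_a\nu$. We claim that, for every valuation $\nu$,
\begin{equation}\label{cover}
\Delta_{a_1}\cdots\Delta_{a_r}\nu(P)=0\qquad\text{if }P\subset H_{a_1}\cup\dots\cup H_{a_r}.
\end{equation}
This is trivial for $r=1$ and is the valuation property for $r=2$. Let $r\ge3$. By the minimax theorem, $P\subset H_a$ for some $a\in[a_1,\dots,a_r]$. Choose $b\in[a_1,a_2]$ with $a\in[b,a_3,\dots,a_r]$. Then $P\subset H_b\cup H_{a_3}\cup\dots\cup H_{a_r}$. Put $\nu'=\Delta_{a_1}\Delta_{a_2}\nu$. Since $H_b\subset H_{a_1}\cup H_{a_2}$, we have $T_b\nu'=0$, that is, $\nu'=\Delta_b\nu'$. The induction hypothesis, applied to $\nu'$ and $b,a_3,\dots,a_r$, gives \eqref{cover}.

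Now choose $Q\in\Po^n$ and $a_1,\dots,a_r$ such that $P_j=Q\cap\bigcap_{i\in I_j}H_{a_i}$ for suitable index sets $I_j$. Expanding $\prod_{i\notin I_j}(T_{a_i}+\Delta_{a_i})$ gives
\[
\nu(P_j)=\sum_{I\supset I_j}\nu_I,\qquad \nu_I=\Big(\prod_{i\in I}T_{a_i}\prod_{i\notin I}\Delta_{a_i}\Big)\nu(Q).
\]
If $(Q\cap\bigcap_{i\in I}H_{a_i})\setminus\bigcup_{i\notin I}H_{a_i}$ is empty, then $\nu_I=0$ by \eqref{cover}. If it contains a point $x$, then the coefficient of $\nu_I$ in $\sum_jk_j\nu(P_j)$ is $\sum_jk_j\one_{P_j}(x)=0$.
\end{proof}

\section{$L_p$-curvature images and related valuations}

By \eqref{MD}, $M$ is a continuous covariant valuation on $\K_o^n$. By \eqref{MD}, \eqref{supp} and polarity, $D$ is a continuous covariant valuation on $\K_{(o)}^n$. For $p\le1$, \eqref{supp} also shows that $S_p$ extends to a continuous contravariant valuation on $\K_o^n$. We now check the remaining examples.

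\begin{lem}\label{edge}
Let $n\ge3$ and $p=2$. Then $E$ is a measurable covariant valuation on $\Po^n$, and it has no continuous extension to $\K_{(o)}^n$.
\end{lem}

\begin{proof}
Within each of the countably many combinatorial types, $E$ depends continuously on the vertices. Hence it is measurable. Under $\phi\in SL(n)$, the length of an edge $F$ is multiplied by $|\phi u_F|$. The set $[o,F^\diamond]\subset u_F^\perp$ is mapped by $\phi^{-t}$, so its $(n-1)$-volume is multiplied by the same factor. This proves covariance for $p=2$.

Fix $u\in S^{n-1}$. For almost every $a\in u^\perp$, the face of $P$ in direction $a$ is a vertex or an edge parallel to $u$. In terms of one-sided directional derivatives we therefore have
\begin{equation}\label{atom}
E(P)(\{u\})=\int_{u^\perp}\one_{\{h_P(a)\le1\}}\big(h_P'(a;u)+h_P'(a;-u)\big)\,da.
\end{equation}
Suppose that $P\cup Q$ is convex. On a sufficiently short segment $[a,a\pm\ve u]$, the functions $h_P,h_Q$ are affine and one dominates the other. There they coincide, in some order, with $h_{P\cup Q},h_{P\cap Q}$. So the integrand in \eqref{atom} is a valuation, and hence so is $E$.

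Let $Q\in\Po^{n-1}$ be close to $B^{n-1}$, and let $L\in\Po^2$ be close to $B^2$ and symmetric about the second axis. Define $P\in\Po^n$ by $h_P(a,t)=h_L(h_Q(a),t)$. Let $F$ be an edge of $Q$, let $a$ lie in its normal cone with $\frac14\le|a|\le\frac12$, and let $|t|\le\frac12$. Then $(a,t)\in P^*$. Moreover, the face of $P$ in direction $(a,t)$ contains a translate of $rF$, where $r$ is close to $|a|/|(a,t)|\ge1/\sqrt5$. By \eqref{atom},
\[
E(P)(e_n^\perp\cap S^{n-1})\ge c\sum_FV_1(F)\gamma(F,Q)=cV_1(Q),
\]
where $\gamma$ is the external angle and $c>0$ depends only on $n$. As $Q\to B^{n-1}$ and $L\to B^2$, we have $P\to B^n$. The value at $B^n$ of a continuous extension would thus give positive mass to a great subsphere. This is impossible, since that value would be rotation invariant.
\end{proof}

For $n=2$ and $m\in\M$, define $\Phi_m(K)\in\M$ by
\[
\int f\,d\Phi_m(K)=\int_{\partial K}\int_{S^1}f\big(\alpha(x\cdot u)x+\beta\psi_{\pi/2}u\big)(x\cdot u)^{1-p}\,dm(\alpha,\beta)\,d\mathcal H^1(x).
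\]
If $m=c_1\delta_{e_1}+c_2\delta_{-e_1}$, then $\Phi_m(K)=c_1M(K)+c_2M(-K)$.

\begin{lem}\label{Phi}
The map $\Phi_m$ is a continuous covariant valuation on $\K_{(o)}^2$. If $p\le1$, the same is true on $\K_o^2$.
\end{lem}

\begin{proof}
Continuity and the valuation property follow from \eqref{supp}. It suffices to check covariance on $\Po^2$. An edge $F$ with $F^\diamond=\{a\}$ contributes
\[
\int_F\int_{S^1}f(\alpha x+\beta\psi_{\pi/2}a)\,dm(\alpha,\beta)\,(x\cdot u)\,d\mathcal H^1(x).
\]
Each such contribution is covariant, because $(x\cdot u)\,d\mathcal H^1$ is $SL(2)$ invariant and $\psi_{\pi/2}\phi^{-t}=\phi\psi_{\pi/2}$ for $\phi\in SL(2)$.
\end{proof}

\section{Measure Valued Valuations}

\subsection{The cosine transform}
We first classify function valued valuations by a reduction to prisms. This is a polar form of Ludwig's reduction to double pyramids \cite{Lud02}, except that the axis is kept fixed. It is analogous to the reduction to cone functions in \cite{CLM,Mus}. The additive function in Step 2 is modelled on \cite{HPc,HPm}. With $t_+=\max\{t,0\}$, put
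\begin{gather*}
g_{-1}(P,x)=\int_{P^*}(x\cdot y)_+^p\,dy,\qquad g_0(P,x)=h_{P^*}(x)^p,\\
g_1(P,x)=\int_{S^{n-1}}(x\cdot u)_+^p\,dS_p(P)(u).
\end{gather*}

\begin{lem}\label{fun}
Let $n\ge3$ and $g:\Po^n\times\R^n\to[0,\infty)$. Suppose that each $g(\cdot,x)$ is a measurable valuation, that each $g(P,\cdot)$ is continuous and positively $p$-homogeneous, and that $g(\phi P,\phi x)=g(P,x)$ for $\phi\in SL(n)$. Then $g$ is a linear combination of the six functions $g_j(P,\pm x)$, $j=-1,0,1$.
\end{lem}

\begin{proof}
Note that the six functions themselves satisfy the hypotheses. By a \emph{prism} we mean a polytope
\[
\Pi(A;k,l)=\{(y,x_n):y\in A,\ -k(y)\le x_n\le l(y)\},
\]
where $A\in\Po^{n-1}$, $l(y)=s+w\cdot y$, $k(y)=t+w'\cdot y$, $s,t>0$, and $k+l\ge0$ on $A$. Using the shears $(y,x_n)\mapsto(y,x_n+z\cdot y)$, which fix $e_n$, we can write
\[
g(\Pi(A;k,l),e_n)=G_A(s,t,w+w').
\]
The indicator function of the prism is $\one_A(y)(\one_{\{x_n\le l(y)\}}-\one_{\{x_n<-k(y)\}})$. By Lemma \ref{IE} we may therefore exchange the tops of two prisms:
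\begin{equation}\label{exch}
G_A(s,t,w+w')+G_A(s',t',o)=G_A(s,t',w)+G_A(s',t,w'),
\end{equation}
whenever all four terms are defined.

\emph{Step 1: straight prisms.} By Lemma \ref{HP} in dimension $n-1$,
\[
G_A(s,t,o)=\gamma_{-1}(s,t)V_{n-1}(A^*)+\gamma_0(s,t)+\gamma_1(s,t)V_{n-1}(A)
\]
with uniquely determined coefficients. The map $(y,x_n)\mapsto(\lambda^{-1/(n-1)}y,\lambda x_n)$ shows that $\gamma_j$ is homogeneous of degree $r=j-p$. By \eqref{exch}, $\gamma_j(s,t)=\gamma_j(1,1)+\alpha(s)+\beta(t)$ with $\alpha(1)=\beta(1)=0$. Hence
\[
\alpha(\lambda s)=\alpha(\lambda)+\lambda^r\alpha(s).
\]
If $r\ne0$, interchanging $\lambda$ and $s$ shows that $\alpha(s)$ is a multiple of $s^r-1$. If $r=0$, then $j=1$, and dilating $A$ to infinity gives $\gamma_1\ge0$. So $\alpha$ is a homomorphism bounded from below, and $\alpha=0$. The same applies to $\beta$. Using homogeneity once more, we get in all cases
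\[
\gamma_j(s,t)=c_j^+s^{j-p}+c_j^-t^{j-p}.
\]
The polar body of $A\times[-t,s]$ is $[A^*,e_n/s,-e_n/t]$. On this prism, the values of $g_{-1},g_0,g_1$ at $e_n$ are thus fixed positive multiples of $s^{-1-p}V_{n-1}(A^*)$, $s^{-p}$, $s^{1-p}V_{n-1}(A)$. At $-e_n$ the same holds with $t$ in place of $s$. So some linear combination $\bar g$ of the six functions agrees with $g$ at $e_n$ on all straight prisms.

\emph{Step 2: arbitrary prisms.} Fix $A$. By \eqref{exch}, the difference $b(w)=G_A(s,t,w)-G_A(s,t,o)$ does not depend on the admissible pair $(s,t)$. It is defined for every $w$, since large $s,t$ are admissible, and \eqref{exch} shows that it is additive. If $(s,t)$ is admissible for $w$, then $(Ns,Nt)$ is admissible for $Nw$. By Step 1,
\[
b(w)=\frac{b(Nw)}N\ge-\frac{G_A(Ns,Nt,o)}N\longrightarrow0\qquad(N\to\infty).
\]
So $b\ge0$, and additivity gives $b=0$. This applies to the six functions as well. Hence $g$ and $\bar g$ agree at $e_n$ on all prisms.

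\emph{Step 3: polytopes.} Let $P\in\Po^n$, and suppose that the vertices of $P^*$ have distinct last coordinates. Write
\[
P=\{(y,x_n):y\in A,\ -\min_ik_i(y)\le x_n\le\min_jl_j(y)\},
\]
where $A$ is the projection of $P$, and the affine functions are ordered so that $0<k_1(o)<k_2(o)<\cdots$ and $0<l_1(o)<l_2(o)<\cdots$. The function
\[
\chi_j=\prod_{i>j}\one_{\{l_j\le l_i\}}\prod_{i<j}\big(1-\one_{\{l_i\le l_j\}}\big)
\]
indicates that $j$ is the first index at which the minimum is attained. Define $\chi_i'$ in the same way from the $k_i$. Then
\[
\one_P=\sum_{i,j}\chi_i'(y)\chi_j(y)\one_{\Pi(A;k_i,l_j)}.
\]
Every set occurring in $\chi_i'$ or $\chi_j$ is either $\R^{n-1}$ or a closed half-space with $o$ in its interior. Expanding the products thus writes $\one_P$ as an integer combination of indicator functions of prisms. Lemma \ref{IE} gives $g(P,e_n)=\bar g(P,e_n)$.

For arbitrary $P$, the $SL(n)$ invariance now gives $g(P,x)=\bar g(P,x)$ whenever $a\mapsto a\cdot x$ is injective on the vertices of $P^*$. Such $x$ are dense, and continuity completes the proof.
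\end{proof}

Let $n\ge3$ and let $\mu:\Po^n\to\M$ be a measurable covariant valuation. We apply Lemma \ref{fun} to $g(P,x)=C_p\mu(P^*)(x)$ and take even parts. This gives $b_0,b_1,b_2\in\R$ such that
\begin{equation}\label{cos}
C_p\mu(P)=b_0(h_P^p+h_{-P}^p)+b_1C_pM(P)+b_2C_pD(P)
\end{equation}
for every $P\in\Po^n$.

\subsection{Localization}
Given $\xi\ne o$ and $\delta,\ve>0$, write
\[
P^\ve=\{x\in P:\xi\cdot x\le\ve\},\quad P_\delta=\{x\in P:\xi\cdot x\ge-\delta\},\quad P^\ve_\delta=P^\ve\cap P_\delta.
\]
We call a valuation $\nu:\Po^n\to\M$ \emph{tame} if $C_p\nu(P_\delta^\ve)(\xi)\to0$ as $(\delta,\ve)\to(0,0)$, for all $P$ and $\xi$.

A \emph{localization} of a valuation $\nu$ is a family of measures $\nu(P,\omega)\in\M$, indexed by $P\in\Po^n$ and Borel cones $\omega\subset\R^n\setminus\{o\}$, with the following properties:
\begin{enumerate}
\item[(i)] $\nu(P,\cdot)$ is countably additive, and $\nu(P,\R^n\setminus\{o\})=\nu(P)$;
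\item[(ii)] $\nu(\cdot,\omega)$ is a valuation;
\item[(iii)] $\nu(P,\omega)=\nu(Q,\omega)$ if $P\cap\Omega=Q\cap\Omega$ for some open cone $\Omega\supset\omega$.
\end{enumerate}
It is \emph{covariant} if $\nu(\phi P,\phi\omega)=\phi\nu(P,\omega)$ for $\phi\in SL(n)$. A property like (iii) is a hypothesis in Schneider's characterization of curvature measures \cite{Sch78}. Here we derive it.

\begin{lem}\label{loc}
One can assign a localization to every tame valuation so that the following holds. If $\nu,\nu'$ are tame, $\phi\in SL(n)$, and $\nu'(\phi P)=\phi\nu(P)$ for all $P$, then $\nu'(\phi P,\phi\omega)=\phi\nu(P,\omega)$ for all $P$ and $\omega$.
\end{lem}

\begin{proof}
\emph{Step 1: half-spaces.} Let $\nu$ be tame and fix $\xi$. We have
\begin{equation}\label{slab}
\nu(P^\ve)+\nu(P_\delta)=\nu(P)+\nu(P^\ve_\delta).
\end{equation}
Hence $\nu(P^\ve)-\nu(P^{\ve'})=\nu(P_\delta^\ve)-\nu(P_\delta^{\ve'})$. By tameness, the restrictions of $\nu(P^\ve)$ to $S^{n-1}\setminus\xi^\perp$ converge, as $\ve\to0$, in the norm $m\mapsto\int|\xi\cdot u|^p\,d|m|(u)$. Let $R_\xi\nu(P)$ be the limit, extended by zero on $\xi^\perp$. By \eqref{slab} and the definition,
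\begin{equation}\label{R}
R_\xi\nu(P)+R_{-\xi}\nu(P)=\nu(P)|_{S^{n-1}\setminus\xi^\perp},\qquad R_\xi\nu(P)=R_\xi\nu(P^\ve).
\end{equation}
Thus $R_\xi\nu$ is a valuation with $0\le R_\xi\nu\le\nu$, and so it is tame. The operator $R_\xi$ is clearly monotone.

Suppose that $\nu'$ is a valuation with $0\le\nu'\le R_\xi\nu$. Then $\nu'$ gives no mass to $\xi^\perp$, and
\[
\nu'(P_\delta)\le R_\xi\nu(P_\delta)=R_\xi\nu(P_\delta^\delta)\le\nu(P_\delta^\delta).
\]
So $R_{-\xi}\nu'=0$ and $R_\xi\nu'=\nu'$. Taking $\nu'=R_\eta R_\xi\nu$, we obtain
\[
R_\eta R_\xi\nu=R_\xi R_\eta R_\xi\nu\le R_\xi R_\eta\nu.
\]
By symmetry, $R_\xi$ and $R_\eta$ commute.

\emph{Step 2: polyhedral cones.} For a list $X=(\xi_1,\dots,\xi_k)$ of nonzero vectors and $s\in\{\pm1\}^k$, let
\[
\nu_s=R_{s_1\xi_1}\cdots R_{s_k\xi_k}\nu,\qquad
\Gamma_s(\ve)=\{x:s_i\xi_i\cdot x\le\ve\text{ for all }i\},\qquad\Gamma_s=\Gamma_s(0).
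\]
By \eqref{R} and commutativity, $\nu_s(P)=\nu_s(P\cap\Gamma_s(\ve))$ for every $\ve>0$. Suppose that $P$ and $Q$ agree in an open cone containing $\Gamma_s\setminus\{o\}$. The closure of their symmetric difference is compact and misses $\Gamma_s$, so it misses $\Gamma_s(\ve)$ for small $\ve$. Hence $\nu_s(P)=\nu_s(Q)$. In particular, if $\Gamma_s=\{o\}$, then $\nu_s$ is constant, and being tame it is zero.

\emph{Step 3: Riemann sums.} Call $X$ \emph{generic} for $P$ if $\nu(P)$ gives no mass to any $\xi_i^\perp$. Then $\nu(P)=\sum_s\nu_s(P)$ by \eqref{R}, and appending a further generic vector splits each $\nu_s(P)$ into two summands. The \emph{mesh} of $X$ is the largest diameter of the sets $\Gamma_s\cap S^{n-1}$. Almost every vector is generic, by Fubini's theorem. So there are lists of arbitrarily small mesh that are generic for any finitely many given polytopes.

Let $\zeta$ be continuous and $0$-homogeneous on $\R^n\setminus\{o\}$. For generic $X$, consider
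\[
\sum_{s:\,\Gamma_s\ne\{o\}}\zeta(x_s)\,\nu_s(P),\qquad x_s\in\Gamma_s\setminus\{o\}.
\]
Any two such sums can be compared with a sum for the concatenated list. Each differs from the latter, in total variation, by at most $\|\nu(P)\|$ times the largest oscillation of $\zeta$ on one of its cones. So the sums converge to a signed measure $\nu_\zeta(P)$ as the mesh tends to zero.

The limit is linear and positive in $\zeta$, is a valuation in $P$, and equals $\nu(P)$ for $\zeta=1$. By Step 2, $\nu_\zeta(P)=\nu_\zeta(Q)$ if $P$ and $Q$ agree in an open cone containing the support of $\zeta$. For continuous $f\ge0$, the Riesz theorem represents $\zeta\mapsto\int f\,d\nu_\zeta(P)$ by a measure $\lambda_f$ on the Borel cones. A second application of that theorem defines $\nu(P,\omega)$ by $\int f\,d\nu(P,\omega)=\lambda_f(\omega)$. Properties (i)--(iii) follow from the uniqueness of these representations.

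Finally, if $\nu'(\phi P)=\phi\nu(P)$ for all $P$, then $R_{\phi^{-t}\xi}\nu'(\phi P)=\phi R_\xi\nu(P)$. So $\phi$ carries Riemann sums for $\nu$ to Riemann sums for $\nu'$, which proves the last assertion.
\end{proof}

\begin{lem}\label{exist}
For $n\ge3$, every measurable covariant valuation $\mu:\Po^n\to\M$ has a covariant localization.
\end{lem}

\begin{proof}
Let $p>1$. By Lemma \ref{loc}, it suffices to show that $\mu$ is tame. Let $|\xi|=1$, $Q=P_\delta^\ve$ and $r=\max\{\delta,\ve\}$. In the expression \eqref{cos} for $C_p\mu(Q)(\xi)$, the first two terms are $O(r^p)$. By \eqref{MD} and Cauchy's projection formula,
\[
C_pD(Q)(\xi)\le r^{p-1}n\sum_vV([o,v^\diamond])\,|\xi\cdot v|=2r^{p-1}V_{n-1}(Q^*|\xi^\perp).
\]
The projection $Q^*|\xi^\perp$ is the polar body in $\xi^\perp$ of $Q\cap\xi^\perp=P\cap\xi^\perp$, so it does not depend on $\delta$ and $\ve$. Thus $\mu$ is tame.

Let $p\le1$. We first show that $b_0=0$ in \eqref{cos}. Let $T=[\pm e_1,\dots,\pm e_n]$, let $\bar\mu(P)$ be the even part of $\mu(P)$, and put $\lambda=\bar\mu(T)-b_1M(T)-b_2D(T)$. Then $C_p\lambda=2b_0\|\cdot\|_\infty^p$. By \eqref{cos} and the injectivity of $C_p$,
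\[
0\le r^{-p}\bar\mu(rT)=\lambda+b_1r^nM(T)+b_2r^{-n}D(T)\qquad(r>0).
\]
Restrict this to $\{\pm e_1,\dots,\pm e_n\}$ and let $r\to\infty$; then restrict it to the complement and let $r\to0$. It follows that $\lambda\ge0$. So $b_0\ge0$ and $\exp(-2b_0\|\cdot\|_\infty^p)$ is positive definite. By Misiewicz's theorem, $b_0=0$.

Injectivity now gives
\[
\mu(P)\le2\bar\mu(P)=b_1\big(M(P)+M(-P)\big)+b_2\big(D(P)+D(-P)\big).
\]
Let $\nu_0(P)$ be the absolutely continuous part of $\mu(P)$. For each line $\ell$ through $o$, let $\nu_\ell(P)$ be the restriction of $\mu(P)$ to $\ell$. These are valuations, $\mu=\nu_0+\sum_\ell\nu_\ell$, and $\nu_\ell(P)=0$ unless $\ell$ contains a vertex of $P$.

Since $\nu_0(P)\le b_1(M(P)+M(-P))$, the valuation $\nu_0$ is tame. So is each $\nu_\ell$. Indeed, if $\ell\subset\xi^\perp$, then its cosine transform vanishes at $\xi$. Otherwise $\ell$ contains no vertex of $P_\delta^\ve$ for small $\delta,\ve$. We add the localizations of $\nu_0$ and the $\nu_\ell$ given by Lemma \ref{loc}; for each $P$ the sum is finite. The result is covariant, because $\nu_0(\phi P)=\phi\nu_0(P)$ and $\nu_{\phi\ell}(\phi P)=\phi\nu_\ell(P)$.
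\end{proof}

\subsection{The contributions of the faces}
Let $n\ge2$, and let $\mu$ have a covariant localization. Writing $\mu_F(P)=\mu(P,\pos\relint F)$, we have
\begin{equation}\label{faces}
\mu(P)=\sum_F\mu_F(P),
\end{equation}
where $F$ runs through the nonempty proper faces of $P$. For $0\le j\le n-1$, put
\[
U_j=\lin\{e_2,\dots,e_{j+1}\},\qquad W_j=\lin\{e_{j+2},\dots,e_n\}.
\]
The affine hull of any $j$-face can be mapped to $e_1+U_j$ by an element of $SL(n)$. For $u\in U_j$ and $w\in W_j$, define $\tau_{u,w}\in SL(n)$ by
\[
\tau_{u,w}x=x-(w\cdot x)e_1+(x_1-w\cdot x)u.
\]
It translates $e_1+U_j$ by $u$, and $\tau_{u,w}^{-t}$ translates $e_1+W_j$ by $w$. Below, integrals of measures are taken in the weak sense, and integration over a zero-dimensional space is evaluation.

\begin{lem}\label{dens}
For each $j$ there is $m_j\in\M$ such that
\begin{equation}\label{density}
\mu_F(P)=\int_{F-e_1}\int_{F^\diamond-e_1}\tau_{u,w}m_j\,dw\,du
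\end{equation}
whenever $F$ is a face of $P$ with affine hull $e_1+U_j$. If $\phi\in SL(n)$ fixes $e_1$ and preserves $e_1^\perp$ and $U_j$, then
\begin{equation}\label{weight}
\phi m_j=\det(\phi|_{U_j})^2\,m_j.
\end{equation}
\end{lem}

\begin{proof}
For a bounded Borel set $A\subset U_j$ and a polytope $\Sigma\subset W_j$, put
\[
P_\Sigma=\{x\in Q:x_1+h_\Sigma(x)\le1\},\qquad\theta(A,\Sigma)=\mu(P_\Sigma,\pos(e_1+A)),
\]
where $Q\in\Po^n$ contains the closure of $e_1+A$ in its interior. By (iii), $\theta$ does not depend on $Q$. Since $h_{P^*}=h_{F^\diamond}$ near $\relint F$, property (iii) also gives
\[
\mu_F(P)=\theta(\relint F-e_1,\,F^\diamond-e_1).
\]
By (i) and (ii), $\theta$ is additive in $A$ and is a valuation in $\Sigma$. Covariance gives
\begin{equation}\label{trans}
\theta(A+u,\Sigma+w)=\tau_{u,w}\theta(A,\Sigma).
\end{equation}

We claim that $\theta(A,\Sigma)=0$ if $\dim\Sigma<\dim W_j$. By \eqref{trans} we may assume that $\Sigma\subset z^\perp$ for some nonzero $z\in W_j$. The shears $\phi_tx=x+tx_1z$ preserve the function $x_1+h_\Sigma(x)$. So for large $Q$ and $0\le t\le1$,
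\[
\mu(P_\Sigma,\pos(e_1+A+tz))=\phi_t\theta(A,\Sigma).
\]
These uncountably many cones are disjoint, and $\mu(P_\Sigma)$ is finite. This proves the claim. Thus $\theta(A,\cdot)$ is a simple nonnegative valuation on the polytopes in $W_j$. It is therefore additive under dissections and monotone.

Let $A_k=[0,1/k)^j\subset U_j$, $\Sigma_k=[0,1/k]^{n-1-j}\subset W_j$, and $m^{(k)}=k^{n-1}\theta(A_k,\Sigma_k)$. By \eqref{trans}, $\theta(A_1,\Sigma_1)$ is an average of measures $\tau_{u,w}m^{(k)}$ with $(u,w)$ in the unit cube. So the masses $\|m^{(k)}\|$ are bounded, and a subsequence of $(m^{(k)})$ converges weakly to some $m_j\in\M$.

Let $A$ be the interior of a $j$-dimensional polytope in $U_j$. By additivity and monotonicity, $\theta(A,\Sigma)$ lies between two sums of the form $k^{1-n}\sum\tau_{u,w}m^{(k)}$. The first runs over the grid cells $(A_k+u)\times(\Sigma_k+w)$ contained in $A\times\Sigma$, and the second over those meeting it. For continuous $f$, the convergence $\int f\circ\tau_{u,w}\,dm^{(k)}\to\int f\circ\tau_{u,w}\,dm_j$ along the subsequence is locally uniform in $(u,w)$. So both sums have the same limit, and
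\[
\theta(A,\Sigma)=\int_A\int_\Sigma\tau_{u,w}m_j\,dw\,du.
\]
This proves \eqref{density}.

For $\phi$ as in the statement, we have $\theta(\phi A,\phi^{-t}\Sigma)=\phi\theta(A,\Sigma)$ and $\det(\phi^{-t}|_{W_j})=\det(\phi|_{U_j})$. Dividing by the volume of $A\times\Sigma$ and shrinking this set to the origin gives \eqref{weight}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The sufficiency and the last assertion follow from Section 3. Let $\mu$ be a measurable covariant valuation. By Lemma \ref{exist}, we may apply Lemma \ref{dens}.

Let $z\in U_j\setminus\{o\}$ if $j\ge1$, and $z\in e_1^\perp\setminus\{o\}$ if $j=0$. By \eqref{weight}, $m_j$ is invariant under $x\mapsto x+(\eta\cdot x)z$ for every $\eta$ orthogonal to $e_1$ and $z$. By Lemma \ref{shear}, it is concentrated on $\lin\{e_1,z\}$. Thus $m_1$ is concentrated on $\lin\{e_1,e_2\}$. For $j\neq1$ there are two independent choices of $z$, because $n\ge3$, and so $m_j$ is concentrated on $\{\pm e_1\}$.

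Let $0<j<n-1$. Let $\phi$ fix $e_1$, and act as multiplication by $2$ on $U_j$ and by $2^{-j/(n-1-j)}$ on $W_j$. Then $\phi m_j=4^jm_j$ by \eqref{weight}. Integrating $|x_1|^p$ shows that $m_j$ is concentrated on $e_1^\perp$. Hence $m_j=0$ for $1<j<n-1$, and $m_1$ is concentrated on $\{\pm e_2\}$. The equation for $m_1$ now reads $2^pm_1=4m_1$, so $m_1=0$ unless $p=2$. Also, $m_1$ is even, by \eqref{weight} for $\operatorname{diag}(1,-1,-1,1,\dots,1)$. Thus
\[
m_{n-1}=c_1\delta_{e_1}+c_2\delta_{-e_1},\quad
m_0=c_3\delta_{e_1}+c_4\delta_{-e_1},\quad
m_1=\frac{c_5}{n-1}(\delta_{e_2}+\delta_{-e_2})
\]
with $c_i\ge0$.

We have $\tau_{u,w}e_1=e_1+u$, and $\tau_{u,w}e_2=e_2$ if $j=1$. So \eqref{density} gives
\[
\int f\,d\mu_F(P)=
\begin{cases}
(n+p)\int_{[o,F]}\big(c_1f(x)+c_2f(-x)\big)\,dx,&\dim F=n-1,\\[2pt]
nV([o,v^\diamond])\big(c_3f(v)+c_4f(-v)\big),&F=\{v\},\\[2pt]
c_5V_1(F)V_{n-1}([o,F^\diamond])\big(f(u_F)+f(-u_F)\big),&\dim F=1,\\[2pt]
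0,&\text{otherwise},
\end{cases}
\]
for faces with affine hull $e_1+U_j$. Both sides are covariant, so the formula holds for all faces. Now apply \eqref{faces} and \eqref{MD}.
\end{proof}

\section{Normalized $L_p$-Blaschke Valuations}

Let $p\ge1$, let $Z$ take values in $\langle\K_c^n,\widetilde\#_p\rangle$, and put $\mu(K)=\widetilde S_p(ZK)$. By Lemma \ref{Mink}, $Z$ is a continuous valuation if and only if $\mu$ is one. Moreover, $Z$ is $SL(n)$ contravariant if and only if $\mu$ is covariant, and $Z$ is $SL(n)$ covariant if and only if $\mu$ is contravariant. The three lemmas of this section concern measures and hold for all $p>0$. We shall use the density of $\Po^n$ in $\K_o^n$, and the boxes
\[
Q_s=[-1,s]\times[-1,1]^{n-1},
\]
which converge in $\K_o^n$ as $s\to0^+$.

\subsection{The contravariant case}

\begin{lem}\label{co}
Let $n\ge3$. The continuous covariant valuations $\mu:\K_o^n\to\M$ are the maps $\mu(K)=c_1M(K)+c_2M(-K)$ with $c_1,c_2\ge0$.
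\end{lem}

\begin{proof}
Theorem \ref{C} applies to the restriction of $\mu$ to $\Po^n$, with $c_5=0$. As $s\to0^+$, the mass $\|\mu(Q_s)\|$ stays bounded, whereas $\|D(Q_s)\|\ge nV(Q_s^*)\to\infty$. Hence $c_3=c_4=0$.
\end{proof}

In the plane, tameness follows directly from continuity. The degenerating double pyramids in the next proof are taken from \cite{Hab11,LYL}.

\begin{lem}\label{plane}
For $p\le1$, the continuous covariant valuations $\mu:\K_o^2\to\M$ are the maps $\Phi_m$ with $m\in\M$. For $p>1$, they are the maps $\mu(K)=c_1M(K)+c_2M(-K)$ with $c_1,c_2\ge0$.
\end{lem}

\begin{proof}
The listed maps have these properties by Section 3. Conversely, let $\mu$ be a continuous covariant valuation, $P\in\Po^2$ and $\xi\ne o$. By \eqref{slab} and continuity,
\[
\mu(P_\delta^\ve)\to\lambda(P):=\mu(P\cap\xi^+)+\mu(P\cap\xi^-)-\mu(P)
\]
as $(\delta,\ve)\to(0,0)$. For small $s>0$, the polygons $[P\cap\xi^+,-s\xi]$ and $[P\cap\xi^-,s\xi]$ have union $P$ and intersection $[P\cap\xi^\perp,\pm s\xi]$. Hence
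\[
\lambda(P)=\lim_{s\to0^+}\mu([P\cap\xi^\perp,\pm s\xi]),
\]
which depends only on $P\cap\xi^\perp$. If $\phi$ is a shear fixing $\xi^\perp$ pointwise, it follows that $\phi\lambda(P)=\lambda(\phi P)=\lambda(P)$. By Lemma \ref{shear}, $C_p\lambda(P)(\xi)=0$. So $\mu$ is tame, and Lemmas \ref{loc} and \ref{dens} apply.

The polygons $[\pm e_1,e_2,-se_2]$ converge in $\K_o^2$ as $s\to0^+$, so the masses of their measures stay bounded. By \eqref{density}, the vertex $e_1$ contributes the mass
\[
\int_{S^1}\int_{-1/s}^1|x-tx_2e_1|^p\,dt\,dm_0(x).
\]
The inner integral increases to infinity for every $x\in S^1$. Hence $m_0=0$.

For $x=e_1+u$ with $u\in U_1$, we have $\tau_{u,o}(\alpha,\beta)=\alpha x+\beta\psi_{\pi/2}e_1$. By \eqref{density} and covariance, every edge contributes the same to $\mu$ as to $\Phi_{m_1}$. So $\mu=\Phi_{m_1}$ on $\Po^2$, which settles the case $p\le1$. If $p>1$, then
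\[
\liminf_{s\to0^+}s^{p-1}\|\Phi_{m_1}(Q_s)\|\ge2\int_{S^1}|\beta|^p\,dm_1(\alpha,\beta).
\]
The left side is zero, so $m_1$ is concentrated on $\{\pm e_1\}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}, contravariant case]
The sufficiency follows from Section 3 and Lemma \ref{Mink}. Conversely, $\mu=\widetilde S_p\circ Z$ is a continuous covariant valuation whose values are even and nonzero. On $\K_o^n$, we take even parts in Lemma \ref{co} or Lemma \ref{plane} and get $\mu(K)=a(M(K)+M(-K))$ with $a>0$. Thus $Z=(2a)^{-1/p}\widetilde\Lambda_c^p$. On $\K_{(o)}^n$, we take even parts in Theorem \ref{C}, where $c_5=0$, and use continuity.
\end{proof}

\subsection{The covariant case}

\begin{lem}\label{contra}
Let $n\ge3$. For $p\le1$, the continuous contravariant valuations $\mu:\K_o^n\to\M$ are the maps $\mu(K)=c_3S_p(K)+c_4S_p(-K)$ with $c_3,c_4\ge0$. For $p>1$, the only one is $\mu=0$.
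\end{lem}

\begin{proof}
By Theorem \ref{C} and polarity,
\[
\mu(P)=c_1M(P^*)+c_2M(-P^*)+c_3S_p(P)+c_4S_p(-P)
\]
on $\Po^n$, with $c_i\ge0$. As $s\to0^+$, we have $V(Q_s^*)\to\infty$, and hence $\|M(Q_s^*)\|\to\infty$. So $c_1=c_2=0$. If $p>1$, then $\|S_p(Q_s)\|\ge s^{1-p}\to\infty$, and $c_3=c_4=0$ as well.
\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}, covariant case]
For $n\ge3$, Theorem \ref{A} follows from Lemma \ref{contra}, since $\widetilde S_p(ZK)\ne0$. For $n=2$, an operator $Z$ is a continuous $SL(2)$ covariant valuation if and only if $\psi_{\pi/2}^{-1}Z$ is a continuous $SL(2)$ contravariant valuation. For Theorem \ref{B}, apply the contravariant case to $K\mapsto Z(K^*)$.
\end{proof}

\section{$L_p$-Blaschke Valuations}

For $1\le p\ne n$, the \emph{$L_p$-Blaschke sum} $\#_p$ and the \emph{symmetric $L_p$-curvature image} $\Lambda_c^p$ are defined like their normalized versions, with $S_p$ in place of $\widetilde S_p$.

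\begin{thm}
If $p\ne n$, then Theorems \ref{A} and \ref{B} remain true with $\widetilde\#_p$, $\widetilde\Lambda_c^p$, $\widetilde S_p$ replaced by $\#_p$, $\Lambda_c^p$, $S_p$.
\end{thm}

\begin{proof}
We rescale as in \cite[Section 5]{LYL}. The map $K\mapsto V(K)^{-1/p}K$ is a homeomorphism of $\K_c^n$, with inverse $K\mapsto V(K)^{1/(p-n)}K$. It commutes with $SL(n)$ and satisfies $\widetilde S_p(V(K)^{-1/p}K)=S_p(K)$. Composition with this map therefore turns each statement into its normalized version.
\end{proof}

Our results on measures do not assume evenness, so they also apply to non-symmetric values. Let $\K_g^n$ be the set of $n$-dimensional convex bodies with centroid $o$. By Minkowski's theorem and the continuity of its solution (see \cite[Chapter 8]{Sch}), $S$ is a homeomorphism from $\K_g^n$ onto the measures in $\M$ that have centroid $o$ and are not concentrated on a great subsphere. The Blaschke sum on $\K_g^n$ is given by $S(K\#L)=S(K)+S(L)$. The next theorem removes homogeneity and symmetry from the classification in \cite{Hab11}.

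\begin{thm}
Let $p=1$ and $Z:\K_o^n\to\langle\K_g^n,\#\rangle$.

For $n\ge3$, $Z$ is a continuous, $SL(n)$ contravariant valuation if and only if $Z=c\Lambda_c^1$ for some $c>0$. It is a continuous, $SL(n)$ covariant valuation if and only if there are $a,b\ge0$, not both zero, such that $S(ZK)=aS(K)+bS(-K)$ for every $K$.

For $n=2$, $Z$ is a continuous, $SL(2)$ contravariant valuation if and only if $S\circ Z=\Phi_m$ for some nonzero $m\in\M$ with $\int\alpha\,dm(\alpha,\beta)=0$. The covariant valuations are the rotations of these by $\pi/2$.
\end{thm}

\begin{proof}
We only have to decide which of the valuations in Lemmas \ref{co}--\ref{contra} take values in $S(\K_g^n)$. For Lemma \ref{contra}, all nonzero ones do. In Lemma \ref{co}, the first moment of $\mu(K)$ is $(n+1)(c_1-c_2)\int_Kx\,dx$, so the condition is $c_1=c_2>0$.

The first moment of $\Phi_m(K)$ is $3\int\alpha\,dm\int_Kx\,dx$. It remains to show that, for $m\ne0$, this measure is not concentrated on a line $\xi^\perp$. Suppose that it is. Parametrize $\partial K$ counterclockwise by arc length, and put $y=\xi\cdot x$. Then for some $(\alpha,\beta)\in S^1$,
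\[
\alpha(x\cdot u)y+\beta y'=0\quad\text{almost everywhere}.
\]
Since $o\in K$, the function $y$ has a zero. If $\beta\neq0$, this linear equation forces $y=0$ on $\partial K$. If $\beta=0$, it gives $\int_K|\xi\cdot x|\,dx=0$. Both are impossible, as $K$ has interior points. The covariant case follows by rotation, as in Section 5.
\end{proof}

\noindent\textbf{Remark.} In the plane, new operators do occur for $p=1$. If $m$ has equal atoms at $\pm(e_1+e_2)/\sqrt2$, then the perimeter of $Z(rB^2)$ is proportional to $r\sqrt{1+r^4}$. So this symmetric Blaschke valuation is not a finite sum of homogeneous ones.

For $p>1$ and $n\ge2$, dropping symmetry only allows different weights for $K$ and $-K$. Indeed, let $Z:\K_o^n\to\K_{(o)}^n$ be continuous and $SL(n)$ contravariant, and suppose that $S_p\circ Z$ or $\widetilde S_p\circ Z$ is a valuation. By Lemmas \ref{co} and \ref{plane}, this valuation is $K\mapsto(c_1\rho_K^{n+p}+c_2\rho_{-K}^{n+p})\,\sigma$ for some $c_1,c_2\ge0$.

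\end{document}
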